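\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

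\title[Slater--Jastrow ground and excited states]{Existence of Slater--Jastrow ground and excited states for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard trial function of quantum Monte Carlo is a combination of Slater determinants multiplied by a Jastrow pair factor. We show that, for every neutral or positively charged molecule, the optimization of all its ingredients has a solution. The spin-unrestricted orbitals range over $H^1(\R^3)$, and no bound is imposed on the linear coefficients of the Jastrow exponent. Besides a minimizer, we obtain infinitely many critical values, which increase to the ionization threshold of the model and are upper bounds to the corresponding Schr\"odinger eigenvalues. The main step is a Palais--Smale condition below that threshold. It rests on a rank obstruction which prevents the Jastrow coefficients from diverging. Without the Jastrow factor, the result gives a Zhislin-type theorem for multiconfiguration methods.
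\end{abstract}

\maketitle

A Slater--Jastrow wave function has the form
\[
\Psi(x_1,\dots,x_N)=\exp\Big(\sum_{i<j}u(x_i,x_j)\Big)\,D(x_1,\dots,x_N),
\]
where $D$ is a Slater determinant or a short sum of determinants. The pair factor goes back to Jastrow~\cite{Jastrow}, and it describes correlations, such as the electron-electron cusp, that determinants approximate poorly. This ansatz underlies most quantum Monte Carlo calculations~\cite{Foulkes}, in which the parameters of $u$, the orbitals and the coefficients of the determinants are now optimized together~\cite{TouUmr}. We ask here whether this variational problem has a solution when the orbitals are not confined to a finite basis, and whether it has excited states.

For the exact Hamiltonian, Zhislin and Sigalov~\cite{Zhislin,ZhiSig} proved that there are infinitely many eigenvalues below the ionization threshold when $N<Z+1$, where $Z$ is the total nuclear charge. Under the same condition, Lieb and Simon~\cite{LieSim} found a Hartree--Fock minimizer. Lions~\cite{Lions} constructed Hartree--Fock critical points with energies tending to zero. Lewin~\cite{Lewin18} proved the Palais--Smale condition below the Hartree--Fock ionization threshold, and obtained infinitely many critical points there by a minimax over odd maps into the $N$-particle space. Jeon and Jin~\cite{JeoJin} recently extended this to interactions of arbitrary sign. For several determinants, minimizers are due to Le Bris~\cite{LeBris} in special cases and to Friesecke~\cite{Friesecke} and Lewin~\cite{Lewin04} in general; see also~\cite{Lewin11}. The article~\cite{Lewin04} also gives infinitely many solutions of the multiconfiguration equations, finitely many of which are interpreted as excited states.

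In all these nonlinear models the wave function is built from finitely many orbitals. A Jastrow factor destroys this structure. Mathematical works on the Slater--Jastrow ansatz have dealt with approximation~\cite{FlaHacSch} and with stochastic optimization~\cite{GroNob}, and we are not aware of an existence theorem, even for one determinant and one free Jastrow coefficient. There are two new difficulties. The energy is no longer a sum of one- and two-orbital integrals, on which the proofs in~\cite{LieSim,Lions,Lewin18,JeoJin} rely. Moreover, a bound on the energy of $\Psi$ gives no evident bound on its two factors, because a large Jastrow exponent may be compensated by a small determinant.

We deal with the first difficulty by freezing the position of one electron, as is done for the exact equation in~\cite{HO,Lieb}. What remains is exactly a Slater--Jastrow function for the ion, with the same $u$. For the second, we observe that $D$ is a kernel of finite rank between one electron and the others, and that this is incompatible with a diverging exponent. This is a measure-theoretic version of the inequality between tropical and Kapranov ranks~\cite{DSS}. We conclude that the theorems of Lieb--Simon and Zhislin--Sigalov both hold in Slater--Jastrow theory (Theorem~\ref{thm:atoms}).

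Section~\ref{sec:results} defines the model and states the results, with their limitations in Remark~\ref{rmk:scope}. Section~\ref{sec:geometric} explains how to add and remove electrons, and the remaining sections contain the proofs.

\section{Main results}\label{sec:results}

\subsection{The Schr\"odinger Hamiltonian with fixed spins}
As is customary in quantum Monte Carlo, we assign spins $s_1,\dots,s_N\in\{\up,\dn\}$ to the electrons, and call $N_s$ the number of those with spin $s$. Their order plays no role. Let $\gH$ be the space of real functions in $H^1(\R^{3N})$ which change sign under the exchange of two variables of equal spin. The symbols $\|\cdot\|$ and $\pscal{\cdot,\cdot}$ refer to $L^2$. The Hamiltonian is
\[
H=\sum_{i=1}^N\big(-\Delta_{x_i}+V(x_i)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad V(x)=-\sum_{m=1}^M\frac{z_m}{|x-R_m|},
\]
with $z_m>0$ and $Z=\sum_m z_m$. We denote by $\cE(\cdot,\cdot)$ its bilinear form on $H^1(\R^{3N})$ and set $\cE(\Psi)=\cE(\Psi,\Psi)$. Hardy's inequality gives
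\begin{equation}\label{eq:Hardy}
\big|\cE(\Xi,\Psi)-\pscal{\nabla\Xi,\nabla\Psi}\big|\leq C\|\Xi\|\,\|\nabla\Psi\|,
\end{equation}
so that normalized functions of bounded energy are bounded in $H^1$. Let $\lambda_k$ be the $k$th min-max level of $\cE$ on $\gH$. For $N=0$ we take $\gH=\R$ and $\cE=0$.

\subsection{Slater--Jastrow theory}

\subsubsection{The determinantal part}
A \emph{one-particle map} is a pair $A=(A_\up,A_\dn)$ of operators which are bounded on both $L^2(\R^3)$ and $H^1(\R^3)$. It defines the bounded operators
\[
\Gamma(A)=A_{s_1}\otimes\cdots\otimes A_{s_N},\qquad \dG(A)=\sum_{i=1}^N(A_{s_i})_{x_i}
\]
on $\gH$. For $D\in\gH$, let $\gamma_s(D)$ be its one-particle density matrix in spin $s$, and let $W_s(D)\subset H^1(\R^3)$ be the range of $\gamma_s(D)$. We say that $D$ has \emph{rank at most $K$} if both spaces have dimension at most $K$. In this case $D\in W_{s_1}(D)\otimes\cdots\otimes W_{s_N}(D)$.

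We call $\cD\subset\gH$ an \emph{admissible class} if it contains a non-zero function and

\smallskip
\begin{itemize}
\item[(D1)] its elements have rank at most $K$, for some fixed $K$;
\item[(D2)] it is invariant under real scalars and under every $\Gamma(A)$;
\item[(D3)] it is weakly sequentially closed in $H^1$.
\end{itemize}
\smallskip

Here are the basic examples. Fix $K_s\geq N_s$, and let $\cS\neq\{0\}$ be a closed subset of $\bigwedge^{N_\up}\R^{K_\up}\otimes\bigwedge^{N_\dn}\R^{K_\dn}$ which is invariant under real scalars and under $GL(K_\up)\times GL(K_\dn)$. By Lemma~\ref{lem:classes} below, the functions
\begin{equation}\label{eq:Dcphi}
D(c,\phi)=\sum_{a_1,\dots,a_N}c_{a_1\dots a_N}\,\phi_{s_1,a_1}(x_1)\cdots\phi_{s_N,a_N}(x_N),
\end{equation}
with $c\in\cS$ and arbitrary orbitals $\phi_{s,a}\in H^1(\R^3)$, form an admissible class. When $\cS$ is the whole space we get the \emph{full multiconfiguration class}, which for $K_s=N_s$ consists of the single determinants $D^\up D^\dn$. Requiring a given number of orbitals of each spin to be fully occupied gives the complete active space (CAS) classes. In that case $\cS$ is closed because it is the orbit of a linear subspace under $O(K_\up)\times O(K_\dn)$.

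Suppose that $N_s\geq1$, and label the electrons so that $s_1=s$. For $\psi\in H^1(\R^3)$ and a wave function $D'$ of the other $N-1$ electrons, we put
\[
\psi\wedge D'=\Big(1-\sum_{j\geq2,\ s_j=s}\tau_{1j}\Big)\psi\otimes D',
\]
where $\tau_{1j}$ exchanges $x_1$ and $x_j$. The \emph{ionized class} is
\[
\cD_s=\big\{D'\text{ of rank at most }K\ :\ \psi\wedge D'\in\cD\text{ for all }\psi\in H^1(\R^3)\big\}.
\]
For the full multiconfiguration class, this amounts to lowering both $N_s$ and $K_s$ by one.

\subsubsection{The Jastrow factor}
A \emph{pair function} is a family $u=(u_{ss'})$ of real functions in $W^{1,\infty}(\R^6)$ with $u_{ss'}(x,y)=u_{s's}(y,x)$. We write
\[
J_u(x_1,\dots,x_N)=\sum_{i<j}u_{s_is_j}(x_i,x_j),
\]
and note that multiplication by $e^{J_u}$ is an automorphism of $\gH$. A function of the form $a(x)+b(y)$ is called \emph{separable}. The pair functions to be optimized form a set
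\[
\cU=\cK+\cV,
\]
where $\cK$ is non-empty and compact in $W^{1,\infty}$, and $\cV$ is a finite-dimensional vector space. We assume throughout that

\smallskip
\begin{itemize}
\item[(J1)] for every $u\in\cU$ there are $u^\infty_{ss'}\in W^{1,\infty}(\R^3)$ and a constant $C$ such that, for all $R\geq1$, the function $u_{ss'}(x,y)-u^\infty_{ss'}(y)$ and its gradient are bounded by $C/R$ on $\{|x|\geq2R,\ |y|\leq R\}$;
\item[(J2)] for every $v\in\cV$, each $v_{ss'}$ is either separable, or of class $C^2$ on an open set of full measure with $\nabla_x\nabla_yv_{ss'}\neq0$ almost everywhere.
\end{itemize}
\smallskip

Condition (J2) holds as soon as the $v_{ss'}$ are real-analytic on the connected set where $x\neq y$ and $x,y\notin\{R_1,\dots,R_M\}$. Both conditions therefore hold for the Boys--Handy expansions~\cite{BoyHan}, that is, for polynomials of a given degree in
\[
\varrho(|x-y|),\qquad\varrho(|x-R_m|),\qquad\varrho(|y-R_m|),
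\]
with $\varrho(r)=r/(1+\kappa r)$ or $\varrho(r)=1-e^{-\kappa r}$ and a fixed $\kappa>0$. Their coefficients may be free, or subject to affine constraints such as the cusp conditions. The set $\cK$, on which (J2) is not required, can hold a fixed cusp term, or splines with bounded coefficients. It can also be infinite-dimensional, like the set of all $f(|x-y|)$ with $|f|$, $(1+r)^2|f'|$ and $|f''|$ bounded by a given constant.

\subsubsection{Ground states}
The Slater--Jastrow functions and their lowest energy are
\[
\cC=\big\{e^{J_u}D:\ u\in\cU,\ D\in\cD\big\},\qquad E=\inf_{\Psi\in\cC,\ \|\Psi\|=1}\cE(\Psi).
\]
Replacing $\cD$ by $\cD_s$, with the same $\cU$, we obtain a set $\cC_s$ and an energy $E_s$. The \emph{ionization threshold} of the model is
\[
\boxed{\Sigma:=\min_{s:\ N_s\geq1}E_s.}
\]

The parameters have one evident redundancy. Let $\cV_0$ be the space of those $v\in\cV$ for which $v_{s_is_j}$ is separable for all $i<j$. For such $v$ we have $J_v=\sum_ig_{s_i}(x_i)$ with $g_s\in W^{1,\infty}(\R^3)$, so $e^{J_v}=\Gamma(e^g)$ can be absorbed in the orbitals. We fix a complement $\cV_1$ of $\cV_0$ in $\cV$ and work in
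\[
\cM=\big\{(u,\Psi)\in(\cK+\cV_1)\times\gH\ :\ \|\Psi\|=1,\ e^{-J_u}\Psi\in\cD\big\}.
\]
This is a complete metric space for the distance $\|u-u'\|_{W^{1,\infty}}+\|\Psi-\Psi'\|_{H^1}$, and every normalized element of $\cC$ is the second component of a point of $\cM$. We regard $\cE$ as a function on $\cM$, and always write $D=e^{-J_u}\Psi$.

\begin{theorem}[Slater--Jastrow ground state]\label{thm:ground}
We have $E\leq\Sigma$. All minimizing sequences are precompact in $\cM$ if and only if $E<\Sigma$, and in that case $E$ is attained.
\end{theorem}

For $\cU=\{0\}$ and the full multiconfiguration class, this is the nonlinear HVZ theorem of~\cite{Friesecke,Lewin11}.

\begin{remark}[Diverging parameters]
Without (J2), the set $\cC$ need not be closed. Take two electrons of opposite spins and non-zero $a_1,a_2\in C_c^\infty(\R^3)$ with disjoint supports $S_1,S_2$. Let $v$ be a smooth pair function equal to $-1$ on $S_1^2\cup S_2^2$ and to $0$ on $(S_1\times S_2)\cup(S_2\times S_1)$. Then
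\[
e^{tv}(a_1+a_2)\otimes(a_1+a_2)\longrightarrow a_1\otimes a_2+a_2\otimes a_1\qquad\text{as }t\to\infty,
\]
and the zero set of the limit shows that it is not of the form $e^u\,\phi\otimes\phi'$.
\end{remark}

\subsection{Slater--Jastrow excited states}

\subsubsection{Palais--Smale condition}
For a normalized $\Psi$, the derivative of the Rayleigh quotient in the direction $\Xi$ is twice
\[
\cL_\Psi(\Xi):=\cE(\Xi,\Psi)-\cE(\Psi)\pscal{\Xi,\Psi}.
\]
We define the \emph{orbital residual} $r(u,\Psi)$ as the smallest number $r\geq0$ such that $|\cL_\Psi(\Xi)|\leq r\|\Xi\|_{H^1}$ for all $\Xi=e^{J_u}\dG(A)D$, where $A$ is a one-particle map.

\begin{theorem}[Palais--Smale condition below $\Sigma$]\label{thm:PS}
Every sequence $(u_n,\Psi_n)\in\cM$ such that
\[
\cE(\Psi_n)\to c<\Sigma\qquad\text{and}\qquad r(u_n,\Psi_n)\to0
\]
has a subsequence which converges in $\cM$. In particular, its Jastrow coefficients are bounded.
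\end{theorem}

Nothing is assumed about the derivatives with respect to the Jastrow parameters or the coefficients of the determinants.

\subsubsection{Definition of the excited states}
A map $f=(u,\Psi):\bS^{k-1}\to\cM$ is called \emph{odd} if $u(-\omega)=u(\omega)$ and $\Psi(-\omega)=-\Psi(\omega)$. Following the definition of Hartree--Fock excited states in~\cite{Lewin18}, we set
\begin{equation}\label{eq:ck}
\boxed{c_k:=\inf_{\substack{f:\,\bS^{k-1}\to\cM\\ \text{odd, continuous}}}\ \max_{\omega\in\bS^{k-1}}\cE(f(\omega)).}
\end{equation}

\begin{lemma}[Properties of $c_k$]\label{lem:ck}
We have
\begin{enumerate}
\item[(i)] $E=c_1\leq c_2\leq\cdots$;
\item[(ii)] $\lambda_k\leq c_k\leq\Sigma$ for all $k$;
\item[(iii)] $c_k\to\Sigma$ as $k\to\infty$;
\item[(iv)] for the full multiconfiguration class with $K_\up=K_\dn=K$, and fixed $k$, $c_k\to\lambda_k$ as $K\to\infty$.
\end{enumerate}
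\end{lemma}

With several determinants, $\cM$ has singular points where the rank drops. We therefore use the weak slope of Degiovanni and Marzocchi~\cite{DegMar}. For $p\in\cM$, let $|d\cE|(p)$ be the supremum of the $\sigma\geq0$ for which there are $\rho>0$ and a continuous map $h:[0,\rho]\times B_\rho(p)\to\cM$ with
\begin{equation}\label{eq:slope}
\dist(h(t,q),q)\leq t,\qquad\cE(h(t,q))\leq\cE(q)-\sigma t.
\end{equation}
By its definition, $|d\cE|$ is lower semi-continuous. A \emph{critical point} is a point where it vanishes. Such points solve the usual equations, as stated next.

\begin{theorem}[Existence of Slater--Jastrow excited states]\label{thm:excited}
If $c_k<\Sigma$, there is a critical point $(u,\Psi)\in\cM$ with $\cE(\Psi)=c_k$. It solves the orbital and Jastrow equations
\begin{equation}\label{eq:EL}
\boxed{\cL_\Psi\big(e^{J_u}\dG(A)D\big)=0,\qquad\cL_\Psi(J_v\Psi)=0}
\end{equation}
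for all one-particle maps $A$ and all $v\in\cV$. In addition:
\begin{enumerate}
\item[(i)] if $\cK$ is convex, then $\cL_\Psi(J_{\tilde u-u}\Psi)\geq0$ for all $\tilde u\in\cU$;
\item[(ii)] for the full multiconfiguration class, there are spaces $W_s\supset W_s(D)$ of dimension $K_s$ in $H^1(\R^3)$ such that $\cL_\Psi(e^{J_u}\Phi)=0$ for all $\Phi\in\gH\cap(W_{s_1}\otimes\cdots\otimes W_{s_N})$;
\item[(iii)] $e^{a|x_i|}\Psi\in L^2(\R^{3N})$ for every $i$ and every $0\leq a<\sqrt{\Sigma-c_k}$.
\end{enumerate}
\end{theorem}

For the full class, \eqref{eq:EL} and (ii) say that the Rayleigh quotient of $e^{J_{u+v}}D(c,\phi)$ is stationary, in the classical sense, with respect to all the variables $(v,c,\phi)$.

\subsubsection{Application to neutral and positively charged molecules}

\begin{theorem}[A ground state and infinitely many excited states]\label{thm:atoms}
Let $\cD$ be an admissible class and let $\cU$ satisfy {\rm(J1)} and {\rm(J2)}. If $1\leq N<Z+1$, there is $b>0$ such that
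\[
\boxed{c_k\leq\Sigma-b\,k^{-2/3}\qquad\text{for all }k\geq1.}
\]
Consequently the Slater--Jastrow energy has a minimizer, and it has infinitely many critical values in $[E,\Sigma)$, which converge to $\Sigma$.
\end{theorem}

The power $k^{-2/3}$ is that of the hydrogen levels counted with multiplicity. For $\cU=\{0\}$, the theorem shows that every fixed multiconfiguration or CAS class has infinitely many excited states below its own threshold, at levels $c_k\geq\lambda_k$. For a single determinant without Jastrow factor, this is the Coulomb case of~\cite{Lewin18}.

\begin{remark}[Scope]\label{rmk:scope}
Condition (D2) means that the orbitals of the two spins are independent, as in unrestricted Hartree--Fock theory. A spin-restricted model corresponds to a closed subcone of $\cD$ which is invariant only under the maps with $A_\up=A_\dn$. The proof of Theorem~\ref{thm:PS} uses no other variations. Hence, when the pair functions do not depend on spin, such a model has a minimizer whenever its energy is below $\Sigma$. We do not prove this last inequality. We also leave open the optimization over \emph{all} pair functions, and over splines with unbounded coefficients.
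\end{remark}

\section{Geometric properties of Slater--Jastrow states}\label{sec:geometric}

We fix smooth radial functions $\chi,\eta:\R^3\to[0,1]$ with $\chi^2+\eta^2=1$, such that $\chi=1$ on $B_{1/2}$ and $\chi=0$ outside $B_1$. We write $\chi_R=\chi(\cdot/R)$, $\eta_R=\eta(\cdot/R)$ and $\Psi^R=\Gamma(\chi_R)\Psi$. All radii $R$ are at least $1+4\max_m|R_m|$. By (D2), the set $\cC$ is invariant under $\Gamma(g)$ for all multipliers $g_\up,g_\dn\in W^{1,\infty}(\R^3)$.

\subsection{Freezing one electron}

\begin{lemma}\label{lem:classes}
The classes~\eqref{eq:Dcphi} are admissible. If $\cD$ is admissible and $s_1=s$, then $\cD_s$ is admissible, and every $\Psi\in\cC$ satisfies $\Psi(x,\cdot)\in\cC_s$ for almost every $x$.
\end{lemma}

\begin{proof}
For~\eqref{eq:Dcphi}, only (D3) needs an argument. Being closed, $\cS$ is invariant under all pairs of matrices, invertible or not. We can thus write a weakly convergent sequence as $D_n=D(c^n,\phi^n)$, with $c^n\in\cS$ and with orthonormal orbitals in each spin. Then $|c^n|=\|D_n\|$ is bounded. Along a subsequence, $c^n\to c\in\cS$ and $\phi^n\rightharpoonup\phi$ in $L^2$, so the limit is $D=D(c,\phi)$. Let $P_s$ be the orthogonal projection onto the finite-dimensional space $W_s(D)\subset H^1$. Then $D=\Gamma(P)D=D(c,P\phi)$ belongs to the class.

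In particular the condition ``rank at most $K$'' is weakly closed, so $\cD_s$ satisfies (D1) and (D3). Let $D'\in\cD_s$, let $A$ be a one-particle map, and let $\psi\in H^1$. Choose a normalized $\psi_0\in H^1$ orthogonal to $W_s(D')$, and let $A'$ be obtained by adding $|\psi-A_s\psi_0\rangle\langle\psi_0|$ to $A_s$. Then $\psi\wedge\Gamma(A)D'=\Gamma(A')(\psi_0\wedge D')\in\cD$, which proves (D2).

Next, let $D\in\cD$ and let $(\phi_a)$ be an orthonormal basis of $W_s(D)$. For almost every $x$, the function $D(x,\cdot)$ is the contraction of $D$ in its first variable with $f=\sum_a\phi_a(x)\phi_a$. Let $A_s=1+t|\psi\rangle\langle f|$, and let $A$ be the identity in the other spin. Two contractions with $f$ annihilate $D$, by antisymmetry, so
\[
\Gamma(A)D=D+t\,\psi\wedge D(x,\cdot).
\]
Dividing by $t\to\infty$ gives $\psi\wedge D(x,\cdot)\in\cD$. Thus $D(x,\cdot)\in\cD_s$, and in particular $\cD_s\neq\{0\}$. Finally, for $\Psi=e^{J_u}D$,
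\[
\Psi(x,\cdot)=e^{J_u}\,\Gamma(g)D(x,\cdot),\qquad g_{s'}=e^{u_{ss'}(x,\cdot)},
\]
where $J_u$ on the right refers to $N-1$ electrons. This function is in $\cC_s$.
\end{proof}

\subsection{Adding one electron}
We place the new electron in a distant shell, as in~\cite{Zhislin,Lewin18}. It then perturbs the others through the Jastrow factor by $O(1/R)$, which is the size of the Coulomb attraction we want to exploit. The point of the next lemma is that the resulting change in energy is only $O(1/R^2)$.

\begin{lemma}\label{lem:trial}
Let $s_1=s$ and $u\in\cU$. There are constants $R_u$ and $C_u$ with the following property. Let $R\geq R_u$, and let $\Phi\in e^{J_u}\cD_s$ be normalized, supported in $(\overline B_R)^{N-1}$, and such that $\delta:=\cE(\Phi)-E_s\leq1$. Then, for all $k\geq1$ and $\ell\geq2$,
\begin{equation}\label{eq:trial}
c_k\leq E_s+4\delta+C_u\frac{k^{2/3}}{R^2}+\sup_{\ell R\leq r\leq2\ell R}\Big(\frac{N-1}{r-R}-\frac{Z}{r+R}\Big).
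\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=e^{J_u}D'$ and put $D''=\Gamma(g)D'\in\cD_s$, with $g_{s'}=\exp(-u^\infty_{ss'})$. For a normalized $\psi\in C_c^\infty(\{|x|>2R\})$, consider
\[
\Psi_\psi=e^{J_u}(\psi\wedge D'')\in\cC.
\]
This is a sum of $N_s$ terms with disjoint supports, which are permutations of one another up to sign. Its Rayleigh quotient is therefore that of the first term,
\[
F(x,Y)=\psi(x)\,e^{h(x,Y)}\,\Phi(Y),\qquad h(x,Y)=\sum_{j=2}^N\big(u_{ss_j}(x,y_j)-u^\infty_{ss_j}(y_j)\big).
\]
By (J1), $|h|+|\nabla h|\leq C/R$ on the support of $F$. We choose $R_u$ so that $|h|\leq1/4$ there. Then $\|F\|^2\geq1/2$ and $\|\nabla_xF\|^2\leq C(\|\nabla\psi\|^2+R^{-2})$.

Fix $x$ in the support of $\psi$, and define
\[
q_x(t)=\cE\big(e^{th(x,\cdot)}\Phi\big)-E_s\big\|e^{th(x,\cdot)}\Phi\big\|^2.
\]
Since $h(x,\cdot)$ is a sum of one-particle functions, $e^{th(x,\cdot)}\Phi\in\cC_s$, and hence $q_x\geq0$. We have $q_x(0)=\delta$. Since $\delta\leq1$, the function $\Phi$ is bounded in $H^1$, and so $\|h^je^{th}\Phi\|_{H^1}\leq CR^{-j}$ for $j\leq2$ and $|t|\leq1$. Therefore $|q_x''|\leq C/R^2$ on $[-1,1]$, and
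\[
q_x(1)\leq q_x(1)+q_x(-1)\leq2\delta+C/R^2.
\]
We insert these bounds in
\[
\cE(F)-E_s\|F\|^2=\int\psi(x)^2q_x(1)\,dx+\|\nabla_xF\|^2+\iint\Big(V(x)+\sum_{j=2}^N\frac1{|x-y_j|}\Big)F^2
\]
and obtain
\begin{multline}\label{eq:trial2}
\frac{\cE(\Psi_\psi)}{\|\Psi_\psi\|^2}\leq E_s+4\delta+C\big(\|\nabla\psi\|^2+R^{-2}\big)\\
+\sup_{x\in\operatorname{supp}\psi}\Big(\frac{N-1}{|x|-R}-\frac Z{|x|+R}\Big).
\end{multline}

Disjoint bumps of radius of order $k^{-1/3}$ span a $k$-dimensional subspace of $C_c^\infty(\{1<|x|<2\})$ on which $\|\nabla\psi\|^2\leq Ck^{2/3}\|\psi\|^2$. Dilate this space by $\ell R$. On its unit sphere, $\psi\mapsto\Psi_\psi/\|\Psi_\psi\|$ is odd and continuous. Together with the constant pair function obtained by reducing $u$ modulo $\cV_0$, it defines a map allowed in~\eqref{eq:ck}. Now~\eqref{eq:trial} follows from~\eqref{eq:trial2}.
\end{proof}

We have $\Phi^R\to\Phi$ in $H^1$ as $R\to\infty$. There are thus compactly supported states of $\cC_s$ with $\delta$ arbitrarily small. Fixing one of them and letting $R\to\infty$ in~\eqref{eq:trial}, we find
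\begin{equation}\label{eq:upper}
E\leq c_k\leq\Sigma
\end{equation}
for every admissible class and every $k$. In particular, the lowest energy does not decrease when further electrons are removed from $\cD_s$.

\subsection{Localization}
The second estimate below is the Slater--Jastrow counterpart of the geometric inequalities of~\cite{Friesecke,Lewin11}.

\begin{lemma}\label{lem:loc}
Let $\Psi\in\cC$ be normalized. If $\theta\in W^{1,\infty}(\R^3)$ vanishes on $B_{R/2}$, then
\begin{equation}\label{eq:weight}
\cL_\Psi\Big(\sum_i\theta(x_i)^2\Psi\Big)\geq\sum_i\int\Big[\Big(\Sigma-\cE(\Psi)-\frac{4Z}R\Big)\theta(x_i)^2-|\nabla\theta(x_i)|^2\Big]\Psi^2.
\end{equation}
Moreover, with $C$ depending only on $N$ and $Z$,
\begin{equation}\label{eq:geometric}
\cE(\Psi)\geq\cE(\Psi^R)+\Big(\Sigma-\frac CR\Big)\big(1-\|\Psi^R\|^2\big)-\frac C{R^2}.
\end{equation}
\end{lemma}

\begin{proof}
In $\cE(\theta(x_i)\Psi)$, drop the kinetic energy of electron $i$ and its repulsion with the others. We have $V\geq-4Z/R$ outside $B_{R/2}$. By Lemma~\ref{lem:classes}, for almost every $x_i$ the other electrons have energy at least $E_{s_i}\geq\Sigma$. Hence
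\[
\cE(\theta(x_i)\Psi)\geq(\Sigma-4Z/R)\,\|\theta(x_i)\Psi\|^2.
\]
Together with the identity $\cE(\theta(x_i)^2\Psi,\Psi)=\cE(\theta(x_i)\Psi)-\|\nabla\theta(x_i)\Psi\|^2$, this gives~\eqref{eq:weight}.

For $I\subset\{1,\dots,N\}$, let $\Theta_I=\prod_{i\in I}\eta_R(x_i)\prod_{i\notin I}\chi_R(x_i)$. Then $\sum_I\Theta_I^2=1$, and the same identity gives the IMS estimate $\cE(\Psi)\geq\sum_I\cE(\Theta_I\Psi)-C/R^2$. If $I\neq\emptyset$, freeze the variables in $I$. By repeated use of Lemma~\ref{lem:classes} and by (D2), what remains of $\Theta_I\Psi$ is a Slater--Jastrow function in a class ionized $|I|$ times. By~\eqref{eq:upper}, the lowest energy of that class is at least $\Sigma$. As before, we get
\[
\cE(\Theta_I\Psi)\geq(\Sigma-4NZ/R)\,\|\Theta_I\Psi\|^2.
\]
Summing over $I\neq\emptyset$ proves~\eqref{eq:geometric}.
\end{proof}

\section{Proof of Theorem~\ref{thm:PS} on the Palais--Smale condition}

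\subsection{The Jastrow coefficients cannot diverge}

\begin{lemma}[Rank obstruction]\label{lem:rigidity}
Let $(u_n,\Psi_n)\in\cM$. If $\Psi_n$ converges almost everywhere to a non-zero $\Psi\in L^2$, then $(u_n)$ is bounded in $W^{1,\infty}$.
\end{lemma}

\begin{proof}
Suppose not. Since $\cK$ is bounded and $\cV_1$ is finite-dimensional, a subsequence satisfies
\[
u_n=t_n\big(v+o(1)\big)\quad\text{in }W^{1,\infty},\qquad t_n\to+\infty,\qquad v\in\cV_1\setminus\{0\}.
\]
As $v\notin\cV_0$, we can label the electrons so that $v_{s_1s_2}$ is not separable. We write configurations as $(x,Y)$, with $Y=(y_2,\dots,y_N)$, and set
\[
G(x,Y)=\sum_{j=2}^Nv_{s_1s_j}(x,y_j).
\]

Let $\nu=K+1$, and consider tuples $(x^1,\dots,x^\nu,Y^1,\dots,Y^\nu)$. We first note that the set $T$ of tuples with $\Psi(x^a,Y^b)\neq0$ for all $a,b$ has positive measure. Indeed, choose balls $Q\subset\R^3$ and $Q'\subset\R^{3(N-1)}$ such that $S=\{\Psi\neq0\}\cap(Q\times Q')$ has positive measure. Equip the balls with the normalized Lebesgue measure. Two applications of Jensen's inequality give
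\[
\int\prod_{a,b}\mathbf 1_S(x^a,Y^b)\geq\Big(\int_{Q'}\Big(\int_Q\mathbf 1_S(x,Y)\,dx\Big)^\nu dY\Big)^\nu\geq|S|^{\nu^2}>0.
\]

By (D1), the kernel $D_n(x,Y)=e^{-J_{u_n}}\Psi_n(x,Y)$ has rank at most $K$. Hence $\det\big(D_n(x^a,Y^b)\big)_{a,b\leq\nu}=0$ for almost every tuple. The part of $J_{u_n}$ which does not involve $x$ multiplies each column by a positive number, and can be removed. Expanding the determinant, we obtain
\[
\sum_{\pi\in\mathfrak S_\nu}\operatorname{sgn}(\pi)\,e^{-t_n(G_\pi+o(1))}\prod_{a}\Psi_n(x^a,Y^{\pi(a)})=0,\qquad G_\pi:=\sum_aG(x^a,Y^{\pi(a)}).
\]
For almost every tuple in $T$, all the products have finite non-zero limits. If one permutation were the unique minimizer of $G_\pi$, its term would dominate all the others for large $n$, and the sum could not vanish. The minimum is therefore attained at least twice. It follows that, for some $\pi\neq\pi'$, the function $G_\pi-G_{\pi'}$ vanishes on a set of positive measure.

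The separable components of $v$ cancel in $G_\pi-G_{\pi'}$. By (J2), this difference is thus $C^2$ on an open set of full measure. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Applying this twice, we see that the Hessian of $G_\pi-G_{\pi'}$ vanishes on a set of positive measure. Now choose $a$ with $\pi(a)\neq\pi'(a)$, and differentiate with respect to $x^a$ and to the component $y_2^{\pi(a)}$ of $Y^{\pi(a)}$. No term of $G_{\pi'}$ contains both variables, and exactly one term of $G_\pi$ does. The mixed derivative is therefore
\[
(\nabla_x\nabla_yv_{s_1s_2})\big(x^a,y_2^{\pi(a)}\big),
\]
which is non-zero almost everywhere by (J2). This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PS}}
By~\eqref{eq:Hardy}, $(\Psi_n)$ is bounded in $H^1$. We pass to subsequences without changing notation.

\subsubsection*{Step 1: no electron escapes}
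The function $\sum_i\eta_R(x_i)^2\Psi_n$ is the orbital variation associated with $A=\eta_R^2$, and it is bounded in $H^1$ uniformly in $n$ and $R$. So the left side of~\eqref{eq:weight}, with $\theta=\eta_R$, tends to zero as $n\to\infty$. When $4Z/R\leq(\Sigma-c)/2$, this gives
\[
\limsup_{n\to\infty}\sum_i\|\eta_R(x_i)\Psi_n\|^2\leq\frac{C}{(\Sigma-c)R^2}.
\]
By Rellich's theorem, $\Psi_n\to\Psi$ in $L^2$ and almost everywhere, with $\|\Psi\|=1$. We stress that no bound on $u_n$ has been used so far.

\subsubsection*{Step 2: convergence of the two factors}
By Lemma~\ref{lem:rigidity}, $(u_n)$ is bounded. Bounded subsets of $\cK+\cV_1$ are precompact, so $u_n\to u\in\cK+\cV_1$. The weights $w_n=e^{J_{u_n}}$ then converge in $W^{1,\infty}$ and are bounded below by a positive constant. The functions $D_n=\Psi_n/w_n$ are bounded in $H^1$ and converge in $L^2$.

\subsubsection*{Step 3: convergence in $H^1$}
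Let $B=1-\chi(-i\nabla/\mu)$ with $\mu\geq1$, and let $B_i$ be this operator acting on $x_i$. It is real and self-adjoint, has norm at most $1$, commutes with derivatives, and tends strongly to $0$ as $\mu\to\infty$. Since $1-B$ is the convolution with a Schwartz function at scale $1/\mu$, we also have
\begin{equation}\label{eq:comm}
\big\|[B_i,w_n^2]\big\|_{L^2\to L^2}\leq C/\mu.
\end{equation}
We use the orbital variation $\Xi_n=w_n\sum_iB_i^2D_n$, which is bounded in $H^1$ uniformly in $n$ and $\mu$. Expanding the gradients gives
\begin{multline*}
\pscal{\nabla\Xi_n,\nabla\Psi_n}=\sum_i\Big(\pscal{B_i^2\nabla D_n,w_n^2\nabla D_n}+\pscal{\nabla D_n,B_i^2(w_n^2D_n\nabla J_{u_n})}\\
+\pscal{w_n(B_i^2D_n)\nabla J_{u_n},\nabla\Psi_n}\Big).
\end{multline*}
The sequences $D_n$ and $w_n^2D_n\nabla J_{u_n}$ converge in $L^2$. Hence the last two terms, as well as $\|\Xi_n\|$, tend to zero as $\mu\to\infty$, uniformly in $n$. By~\eqref{eq:comm}, the first term is at least $\|w_nB_i\nabla D_n\|^2-C/\mu$. Using~\eqref{eq:Hardy} for the potential energy, we conclude that
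\[
\sum_i\|B_i\nabla D_n\|^2\leq C\,r(u_n,\Psi_n)+\eps(\mu),
\]
where $\eps(\mu)$ is independent of $n$ and tends to zero as $\mu\to\infty$.

Let $\Pi=\prod_i(1-B_i)$. This Fourier multiplier has compact support, so $\Pi\nabla D_n$ converges in $L^2$ for each $\mu$. Moreover $\|(1-\Pi)\nabla D_n\|\leq\sum_i\|B_i\nabla D_n\|$. Thus $(\nabla D_n)$ is a Cauchy sequence in $L^2$. Therefore $\Psi_n=w_nD_n$ converges in $H^1$, and $(u,\Psi)\in\cM$ by (D3).\qed

\section{Proof of Lemma~\ref{lem:ck} on the properties of \texorpdfstring{$c_k$}{ck}}

For (i)--(iii) we follow~\cite{Lewin18}. Statement (i) is clear, since an odd map can be restricted to an equator, and $c_k\leq\Sigma$ is~\eqref{eq:upper}. By the Borsuk--Ulam theorem, the image of an odd map on $\bS^{k-1}$ contains a wave function orthogonal to any $k-1$ given vectors. The max-min formula for $\lambda_k$ then gives $\lambda_k\leq c_k$.

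To prove (iii), fix an orthonormal basis $(e_j)$ of $L^2(\R^{3N})$. By the same intersection property, there are normalized $\Psi_k\in\cC$, orthogonal to $e_1,\dots,e_{k-1}$, with $\cE(\Psi_k)\leq c_k+1/k$. They are bounded in $H^1$ and tend weakly to zero. For fixed $R$, we thus have $\|\Psi_k^R\|\to0$, and $\liminf_k\cE(\Psi_k^R)\geq0$ by~\eqref{eq:Hardy}. Then~\eqref{eq:geometric} yields $\liminf_kc_k\geq\Sigma-C/R-C/R^2$, and we let $R\to\infty$.

For (iv), fix $u\in\cK$ and $\eps>0$. Functions of finite rank are dense in $\gH$, and $e^{J_u}$ is an automorphism. There are therefore independent functions $D_1,\dots,D_k$ of finite rank such that the Rayleigh quotient is at most $\lambda_k+\eps$ on $e^{J_u}\operatorname{span}(D_1,\dots,D_k)$. For large $K$, this whole space lies in $\cC$, and its unit sphere gives $c_k\leq\lambda_k+\eps$.\qed

\section{Proof of Theorems~\ref{thm:ground} and~\ref{thm:excited}}

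\subsection{The weak slope controls the derivatives}
Let $p=(u,\Psi)\in\cM$. Suppose that we have a continuous deformation $(t,q)\mapsto(u_{t,q},\Psi_{t,q})$, defined for small $t\geq0$ and for $q$ near $p$ in $\cM$. We assume that it equals $q$ at $t=0$, that it preserves the constraints defining $\cM$ except the normalization, and that
\[
t^{-1}\big((u_{t,q},\Psi_{t,q})-q\big)\longrightarrow(v,\Xi)\qquad\text{as }(t,q)\to(0,p).
\]
After normalization, the velocity becomes $(v,\Xi-\pscal{\Psi,\Xi}\Psi)$, and the energy is $\cE(q)+2t\cL_\Psi(\Xi)+o(t)$, where $o(t)/t\to0$ as $(t,q)\to(0,p)$. Rescaling $t$ so as to satisfy~\eqref{eq:slope}, we obtain
\begin{equation}\label{eq:control}
-2\cL_\Psi(\Xi)\leq|d\cE|(p)\,\Big(\|v\|_{W^{1,\infty}}+(1+\|\Psi\|_{H^1})\|\Xi\|_{H^1}\Big).
\end{equation}
We write $q=(u',\Psi')$ and $D'=e^{-J_{u'}}\Psi'$. The deformations
\[
\big(u',\,e^{J_{u'}}\Gamma(1\pm tA)D'\big)
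\]
have velocities $(0,\pm e^{J_u}\dG(A)D)$, so that
\begin{equation}\label{eq:rslope}
r(p)\leq\tfrac12(1+\|\Psi\|_{H^1})\,|d\cE|(p).
\end{equation}
In particular, Theorem~\ref{thm:PS} applies to every sequence with $\cE(p_n)\to c<\Sigma$ and $|d\cE|(p_n)\to0$. By lower semi-continuity of $|d\cE|$, its limit points are critical.

We shall use Ekeland's principle~\cite{Ekeland} in the following form. Let $F$ be continuous and bounded below on a complete metric space, and let $F(f_0)\leq\inf F+\eps^2$. Then there is $f$ with $F(f)\leq F(f_0)$, $\dist(f,f_0)\leq\eps$, and $F(g)\geq F(f)-\eps\dist(f,g)$ for all $g$.

\subsection{Proof of Theorem~\ref{thm:ground}}
The inequality $E\leq\Sigma$ is in~\eqref{eq:upper}. By Ekeland's principle, any minimizing sequence lies at distance $o(1)$ from a minimizing sequence along which $|d\cE|\to0$. If $E<\Sigma$, it is therefore precompact, and its limit points are minimizers. If $E=\Sigma$, take $s$ with $E_s=\Sigma$ in Lemma~\ref{lem:trial}. The normalized functions $\Psi_\psi$ built there, with $\delta\to0$ and $R\to\infty$ fast enough, form a minimizing sequence which tends weakly to zero.\qed

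\subsection{Proof of Theorem~\ref{thm:excited}}

\subsubsection*{Existence of a critical point}
The argument is standard in non-smooth critical point theory~\cite{DegMar}, and we include it because of the symmetry. The odd continuous maps $\bS^{k-1}\to\cM$ form a complete metric space for the uniform distance, on which $F(f)=\max\cE\circ f$ is continuous. Given $\eps>0$, choose $f$ with $F(f)\leq c_k+\eps^2$ and
\begin{equation}\label{eq:Ekeland}
F(g)\geq F(f)-\eps\dist(f,g)\qquad\text{for all }g.
\end{equation}
We claim that the compact set $S=f(\bS^{k-1})\cap\{\cE=F(f)\}$ contains a point where $|d\cE|\leq2\eps$.

Assume the contrary, and write $(u,\Psi)^-=(u,-\Psi)$. Each $p\in S$ has a deformation~\eqref{eq:slope} with $\sigma=2\eps$ and $\rho<1$. Since $\dist(p,p^-)\geq2$, we can extend it by symmetry to $B_\rho(p)\cup B_\rho(p^-)$. Cover $S$ by finitely many sets $O_j=B_{\rho_j/2}(p_j)\cup B_{\rho_j/2}(p_j^-)$, with deformations $h_j$. Take even continuous functions $\theta_j\geq0$ on $\bS^{k-1}$, supported in $f^{-1}(O_j)$, whose sum is at most $1$ everywhere and equals $1$ near $f^{-1}(S)$. For $0<t\leq\min_j\rho_j/2$, set $g_0=f$ and
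\[
g_j(\omega)=h_j\big(t\theta_j(\omega),g_{j-1}(\omega)\big)\quad\text{if }f(\omega)\in O_j,\qquad g_j(\omega)=g_{j-1}(\omega)\quad\text{otherwise}.
\]
These maps are well defined, odd and continuous, and they stay within distance $t$ of $f$. The last one, $g$, satisfies $\cE\circ g\leq\cE\circ f-2\eps t\sum_j\theta_j$. On the closure of the set where $\sum_j\theta_j<1$, the function $\cE\circ f$ is strictly less than $F(f)$. Hence $F(g)\leq F(f)-2\eps t$ for small $t$, which contradicts~\eqref{eq:Ekeland}.

Letting $\eps\to0$, we obtain points with $\cE\to c_k$ and $|d\cE|\to0$. As $c_k<\Sigma$, they have a limit point $p=(u,\Psi)$, which is critical at level $c_k$.

\subsubsection*{The equations}
The orbital equation follows from~\eqref{eq:rslope}. It contains the Jastrow equation for $v\in\cV_0$. For $v\in\cV_1$, we apply~\eqref{eq:control} to $(u'\pm tv,\,e^{\pm tJ_v}\Psi')$. For (i), it is enough to consider $\tilde u\in\cK+\cV_1$, and we use $\big(u'+t(\tilde u-u'),\,e^{tJ_{\tilde u-u'}}\Psi'\big)$.

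For (ii), first let $\Phi\in\gH$ belong to $W_{s_1}(D)\otimes\cdots\otimes W_{s_N}(D)$. Choose a polynomial $Q$ which vanishes at $0$ and equals $1$ at the non-zero eigenvalues of $\gamma_\up(D)$ and $\gamma_\dn(D)$. The operator $P_s(D')=Q(\gamma_s(D'))$ maps $L^2$ into $W_s(D')$. As an operator from $L^2$ to $H^1$, it depends continuously on $D'\in\gH$. At $D'=D$ it is the projection onto $W_s(D)$. Consequently
\[
\Big(u',\,e^{J_{u'}}\big(D'\pm t\,\Gamma(P(D'))\Phi\big)\Big)
\]
is a deformation which does not increase the ranks, and its velocity is $(0,\pm e^{J_u}\Phi)$. By~\eqref{eq:control}, $\cL_\Psi(e^{J_u}\Phi)=0$. Starting from $W_s=W_s(D)$, we now add orbitals one at a time. Adding $\psi$ to $W_s$ creates the new equations $\cL_\Psi(e^{J_u}(\psi\wedge\Phi'))=0$, where $\Phi'$ ranges over the finite-dimensional space of $(N-1)$-electron functions built on the previous orbitals. These are finitely many linear conditions on $\psi$. They have a non-zero solution in $H^1(\R^3)$ which is orthogonal to $W_s$. We continue until $\dim W_s=K_s$ for both spins.

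\subsubsection*{Exponential decay}
Fix $R$ with $\Sigma-c_k-4Z/R>a^2$, and take $\theta(x)=\eta_R(x)e^{a\min(|x|,T)}$ in~\eqref{eq:weight}. The left side vanishes by~\eqref{eq:EL}. We have $|\nabla\theta|\leq a\theta$ outside $B_R$, while $\theta$ and $\nabla\theta$ are bounded in $B_R$ uniformly in $T$. Hence $\sum_i\|\theta(x_i)\Psi\|^2$ is bounded uniformly in $T$, and (iii) follows by monotone convergence.\qed

\section{Proof of Theorem~\ref{thm:atoms}}

We argue by induction on $N$, for all admissible classes at once. Choose $s$ with $E_s=\Sigma$. We first show that there is $u\in\cU$ such that, for all large $R$, some state as in Lemma~\ref{lem:trial} has
\begin{equation}\label{eq:delta}
\delta\leq C/R^2.
\end{equation}
For $N=1$, the constant $\Phi=1$ has $\delta=0$. For $N\geq2$, the induction hypothesis applied to $\cD_s$ says that $E_s$ is strictly below the threshold $\Sigma'$ of that class. By Theorem~\ref{thm:ground}, there is a normalized minimizer $\Phi\in e^{J_u}\cD_s$. We apply~\eqref{eq:geometric} to it, with $R$ so large that $\Sigma'-C/R\geq E_s$:
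\[
E_s\geq\cE(\Phi^R)+E_s\big(1-\|\Phi^R\|^2\big)-C/R^2.
\]
Thus $\cE(\Phi^R)-E_s\|\Phi^R\|^2\leq C/R^2$. Since $\|\Phi^R\|\to1$, the state $\Phi^R/\|\Phi^R\|$ satisfies~\eqref{eq:delta}.

Because $N-1<Z$, we can fix $\ell\geq2$ with
\[
\zeta:=\frac Z{1+1/\ell}-\frac{N-1}{1-1/\ell}>0.
\]
The supremum in~\eqref{eq:trial} is then at most $-\zeta/(2\ell R)$. We obtain
\[
c_k\leq\Sigma+C\,\frac{k^{2/3}}{R^2}-\frac{\zeta}{2\ell R}
\]
for all $k\geq1$ and all $R\geq R_0$, with $C$ and $R_0$ independent of $k$. Choosing $R=\Lambda k^{2/3}$ with $\Lambda=\max(R_0,4C\ell/\zeta)$ gives
\[
c_k\leq\Sigma-\frac{\zeta}{4\ell\Lambda}\,k^{-2/3}.
\]
This completes the induction. In particular $E=c_1<\Sigma$, so there is a minimizer by Theorem~\ref{thm:ground}. By Theorem~\ref{thm:excited}, every $c_k$ is a critical value. Since $c_k<\Sigma$ and $c_k\to\Sigma$ by Lemma~\ref{lem:ck}, infinitely many of these values are distinct.\qed

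\end{document}
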